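# A Near-Quadratic Approximation Scheme for Continuous Dynamic Time Warping in Every Normed Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Buchin, Swiadek and Wong (ICALP 2026) approximate the Continuous Dynamic Time Warping (CDTW) distance of two planar curves with $n$ segments within a factor $5$ in $O(n^5)$ time under the 1-norm. In the same setting we give a deterministic $(1+\varepsilon)$-approximation in $O(n^2\varepsilon^{-1}\log n)$ time. We also obtain a near-quadratic $(1+\varepsilon)$-approximation for every norm in every dimension. None of the running times depends on the lengths of the segments. Under the Gap Block Disjointness hypothesis, the exponent $2$ is optimal for deterministic algorithms, even for constant-factor approximation in the plane.

## 1. Introduction

Let $P,Q$ be polygonal curves in $(\mathbb R^d,\|\cdot\|)$ with $n$ and $m$ segments, where $n\ge m$ and $n\ge2$. Parametrise them by arc length under $\|\cdot\|$, on $[0,p]$ and $[0,q]$, and put
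$$h(s,t)=\|P(s)-Q(t)\|.$$
A *path* is a continuous curve in $[0,p]\times[0,q]$ that is nondecreasing in both coordinates. Its *cost* is $\int h\,(ds+dt)$. Write $x\preceq y$ for the coordinatewise order, and $\operatorname{opt}(x,y)$ for the minimum cost of a path from $x$ to $y$. The CDTW distance, as defined in [1, 2], is
$$\mathrm{OPT}=\operatorname{opt}\big((0,0),(p,q)\big).$$

### Previous results

- Buchin, Buchin, Swiadek and Wong [1] give a $5$-approximation in $O(n^4m)$ time under the planar 1-norm. They give a $(5+\varepsilon)$-approximation in $O(n^4m/\sqrt\varepsilon)$ time under any fixed planar norm. Their method relies on a description of optimal paths that fails in dimension three, and they leave higher dimensions open.
- Maheshwari, Sack and Scheffer [4] give a $(1+\varepsilon)$-approximation in the Euclidean plane in pseudo-polynomial time $O(\zeta^4n^4\varepsilon^{-2}\log(\zeta n/\varepsilon))$. Here $\zeta$ is the largest ratio of two segment lengths.
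- Buchin, Nusser and Wong [3] compute CDTW exactly in $O(n^5)$ time for $d=1$. An exact algorithm for planar polygonal norms is given in [2], but no polynomial bound on its running time is known.

Ergür and Khowala [5] recently stated an approximation scheme for piecewise algebraic planar curves with complexity $\tilde O(n^{19/6}\varepsilon^{-10/3})$. It concerns a different measure, which integrates $h^2$ against Euclidean arc length in the parameter space. For the measure above, the factors of [1] are, to our knowledge, the best previously achieved in polynomial time for $d\ge2$.

### New results

We work on a real RAM with square roots.

**Theorem 1.** For $\varepsilon\in(0,1]$, a deterministic algorithm computes a number in $[\mathrm{OPT},(1+\varepsilon)\mathrm{OPT}]$, and a path whose cost is at most that number, within the following time bounds.

| | Norm | Time |
|---|---|---|
| (a) | any fixed polygonal norm on $\mathbb R^2$, such as the 1-norm | $O(nm\,\varepsilon^{-1}\log n)$ |
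| (b) | any fixed norm on $\mathbb R^2$ | $O(nm\,\varepsilon^{-1}\log(2/\varepsilon)\log n)$ |
| (c) | the Euclidean norm on $\mathbb R^d$ | $O(nm\,(d+\varepsilon^{-1}\log n))$ |
| (d) | any norm on any $\mathbb R^d$ | $O(nm\,\varepsilon^{-4}\log^2 n)$ |

In (b), as in [1], a polygon approximating the fixed unit ball is taken as given. In (c), the logarithm is a unit-cost operation. In (d), a vector operation or a norm evaluation counts as one step, and the hidden constant is independent of $d$ and of the norm.

Parts (a) and (b) improve both the approximation factor and the dependence on $n$ in the main theorems of [1]. Parts (c) and (d) remove the restriction to the plane.

**Theorem 2.** Assume the Gap Block Disjointness hypothesis. Fix a norm on $\mathbb R^2$ and $\delta\in(0,1)$. No deterministic algorithm approximates the CDTW distance of curves with at most $n$ segments within a factor $n^{\delta/40}$ in $O(n^{2-\delta})$ time.

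Theorem 2 is proved by a reduction from discrete DTW, for which Wang [6] recently proved hardness of approximation.

### Method

The vertices of the curves divide the parameter space into $nm$ cells. We place $O(\varepsilon^{-1}\log n)$ portals on each cell side and compute a shortest path through the portals. Geometrically graded portals are a standard tool for weighted shortest paths [10]. Three further ingredients are needed here.

1. A rough estimate of $\mathrm{OPT}$ restricts the relevant scales to a polynomial range, however long the segments are (Lemma 6).
2. When the crossing points of a path are moved along the cell sides, the costs of those moves telescope. What remains can be charged to the path's own cost (Lemma 5).
3. Rounding crossing points independently can destroy monotonicity. We give a dyadic rounding that preserves it. The rounded path may miss the portals on a side, but only where it runs straight through that side (Lemma 7). A few additional arcs represent these straight runs.

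## 2. Elementary estimates

Write $|z|$ for the 1-norm in the parameter plane. All lengths in that plane refer to this norm, and $h$ is 1-Lipschitz for it.

A *cell* is the rectangle corresponding to one segment of $P$ and one segment of $Q$. In a cell,
$$h(s,t)=\|a+su-tv\|\qquad\text{with }\|u\|=\|v\|=1, \tag{1}$$
so $h$ is convex there.

We also use the coordinates $\tau=s+t$ and $w=s-t$, and write $h[\tau,w]$ for $h$ in these coordinates. A path is then the graph of a 1-Lipschitz function $\omega(\tau)$, and its cost is $\int h[\tau,\omega(\tau)]\,d\tau$. Optimal paths exist by Arzelà–Ascoli. Polygonal paths approximate every path uniformly, so the restriction to piecewise smooth paths in [1] gives the same infimum.

All paths from $x$ to $y$ lie between the functions
$$\mathrm{lo}(\tau)=\max\{w(x)-(\tau-\tau(x)),\ w(y)-(\tau(y)-\tau)\},$$
$$\mathrm{hi}(\tau)=\min\{w(x)+(\tau-\tau(x)),\ w(y)+(\tau(y)-\tau)\}.$$
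Clamping any 1-Lipschitz function to $[\mathrm{lo},\mathrm{hi}]$ gives a path from $x$ to $y$.

Let $e$ be an axis-parallel segment in a cell, with lower-left endpoint $z_e$ and length $|e|$. Its *centre* $\xi_e$ is the point of $e$ at distance $\min\{h(z_e),|e|\}$ from $z_e$.

**Lemma 3.**

(a) A path of length $L$ through a point $z$ costs at least $\frac12h(z)\min\{h(z),L\}$.

(b) The costs of two paths from $x$ to $x+(\alpha,\beta)$ differ by at most $2\alpha\beta$.

(c) An axis-parallel segment in a cell with length $\ell$, cost $c$ and an endpoint $z$ satisfies $\ell(\ell+h(z))\le7c$. A number in $[c,(1+\varepsilon)c]$ can be computed in $O(1/\varepsilon)$ time.

(d) Every point $z$ of an axis-parallel segment $e$ in a cell satisfies $|z-\xi_e|\le h(z)$ and $h(\xi_e)\le2h(z)$.

*Proof.* (a) Take a subpath of length $r=\min\{h(z),L\}$ containing $z$. Its points have average distance at most $r/2$ from $z$. So the average of $h$ on it is at least $h(z)/2$.

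(b) The difference is at most $\int(\mathrm{hi}-\mathrm{lo})\,d\tau=2\alpha\beta$. For the two extreme paths this estimate appears in [1, §3.1].

(c) Along the segment, $h$ has the form $\varphi(r)=\|A+rg\|$ for $r\in[0,\ell]$, with $\|A\|=h(z)$ and $\|g\|=1$. From $\varphi(r)+\varphi(r+\ell/2)\ge\ell/2$ we get $\ell^2\le4c$. From $\varphi(r)\ge h(z)-r$ we get $\ell h(z)\le c+\ell^2/2\le3c$.

The trapezoid rule with $k=\lceil1/\varepsilon\rceil$ pieces gives at least $c$, by convexity. By the Lipschitz property, its error is at most $\ell^2/(4k)\le\varepsilon c$.

(d) With $r=|z-z_e|$, the triangle inequality gives $h(z)\ge|r-h(z_e)|\ge|z-\xi_e|$. The second claim follows because $h$ is 1-Lipschitz. ∎

## 3. Paths within one cell

The next lemma replaces the planar description of optimal paths used in [1].

**Lemma 4.** Let $x\preceq y$ lie in one cell, under any norm, and let $\varepsilon\in(0,1]$. In $O(\varepsilon^{-2})$ time one can compute a polygonal path $\gamma$ from $x$ to $y$ and a number $\operatorname{apx}_\varepsilon(x,y)$ such that
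$$\operatorname{cost}(\gamma)\le\operatorname{apx}_\varepsilon(x,y)\le(1+\varepsilon)\operatorname{opt}(x,y).$$

*Proof.* Extend $h$ from the cell to the whole plane by (1). Lemma 3(d) remains valid for this extension. Put $L=|y-x|$, which we may assume positive, and $c=\operatorname{opt}(x,y)$.

**Step 1: confining the path to a band.** In constant time we find numbers $w^*$ and $\mu\ge0$ and points $\tilde x,\tilde y$ such that:

- $\mu L\le50c$ and $h(\tilde x),h(\tilde y)\le6\mu$;
- some optimal path consists of an axis-parallel segment from $x$ to $\tilde x$, a path from $\tilde x$ to $\tilde y$ inside the *band* $|w-w^*|\le5\mu$, and an axis-parallel segment from $\tilde y$ to $y$.

*Case $L\le5(h(x)+h(y))$.* Take $\mu=h(x)+h(y)$, $w^*=w(x)$, $\tilde x=x$ and $\tilde y=y$. Every path from $x$ to $y$ stays in the band. One endpoint has $h\ge\mu/2\ge L/10$, so Lemma 3(a) gives $c\ge\mu L/40$.

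*Case $L>5(h(x)+h(y))$.* Put $\eta=\|u-v\|$. If $z'-z=(\alpha,\beta)$ with $\alpha,\beta\ge0$, then
$$|\alpha-\beta|\le\|\alpha u-\beta v\|\le h(z)+h(z').$$
Since $\alpha u-\beta v=\frac{\alpha+\beta}2(u-v)+\frac{\alpha-\beta}2(u+v)$, it follows that for $z\preceq z'$,
$$|w(z)-w(z')|\le h(z)+h(z'),\qquad \eta\,|z-z'|\le4\big(h(z)+h(z')\big). \tag{2}$$
Applying (2) to $x,y$ gives $\eta<1$, and hence $\|u+v\|\ge1$. Integrating (2) over the pairs of points at distance $L/2$ on an optimal path gives $\eta L^2\le16c$.

Let $z^*$ be the centre of the horizontal segment with midpoint $x$ and length $4h(x)$. By (2), this segment contains a minimiser of $h$ on the horizontal line through $x$. An optimal path has a point with $h\le c/L$. Sliding that point in direction $(-1,-1)$ onto the line changes $h$ by at most $\eta L$. So Lemma 3(d) gives $h(z^*)\le2(c/L+\eta L)$. Set
$$w^*=w(z^*),\qquad \mu=h(z^*)+\eta L\le 2c/L+3\eta L\le50c/L.$$

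For $\tau\in[\tau(x),\tau(y)]$ we have $|\tau-\tau(z^*)|\le2L$. Therefore
$$h[\tau,w^*]\le\mu,\qquad h[\tau,w^*\pm5\mu]\ge\tfrac52\mu-\mu\ge\mu.$$
By convexity, $h[\tau,\cdot]$ does not increase as one approaches the band from either side. This also holds if $\mu=0$, because then $w^*$ is a minimiser. Inside the band, $h\le6\mu$.

Clamp an optimal path first to the band and then to $[\mathrm{lo},\mathrm{hi}]$. Each resulting value lies between the original value and its projection to the band, so the new path is also optimal.

Let $d_x,d_y$ be the distances of $w(x),w(y)$ from the band. At time $\tau$, the distance of the new path from the band is at most
$$\max\{0,\ d_x-(\tau-\tau(x)),\ d_y-(\tau(y)-\tau)\}.$$
We have $d_x\le2h(x)$ and, by (2), $d_y\le3h(x)+h(y)$. Thus $d_x+d_y<L$, and the new path lies in the band for $\tau\in[\tau(x)+d_x,\tau(y)-d_y]$. Before this interval it must move towards the band at full speed, and afterwards away from it at full speed. These two parts are axis-parallel segments, and they determine $\tilde x$ and $\tilde y$.

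**Step 2: a dynamic program in the band.** The two outer segments are handled by Lemma 3(c). Put
$$k=\lceil1/\varepsilon\rceil,\qquad \Delta=|\tilde y-\tilde x|/k,\qquad \tau_i=\tau(\tilde x)+i\Delta.$$
If $\Delta=0$ or $\mu=0$, the straight segment from $\tilde x$ to $\tilde y$ has cost zero. Otherwise let
$$\theta=\begin{cases}\Delta/\lceil\Delta/(\varepsilon\mu)\rceil&\text{if }\Delta\le11\mu,\\ \varepsilon\mu&\text{otherwise,}\end{cases}
\qquad G=(w(\tilde x)+\theta\mathbb Z)\cup(w(\tilde y)+\theta\mathbb Z).$$
Then $\frac12\min\{\Delta,\varepsilon\mu\}\le\theta\le\varepsilon\mu$. The *candidates* are the $O(1/\varepsilon)$ points of $G$ within distance $\min\{11\mu,k\Delta\}$ of $w(\tilde x)$.

Consider candidate sequences with $\omega_0=w(\tilde x)$, $\omega_k=w(\tilde y)$ and $|\omega_{i+1}-\omega_i|\le\Delta$. Among them, minimise
$$T=\frac\Delta2\sum_{i=0}^{k-1}\big(h[\tau_i,\omega_i]+h[\tau_{i+1},\omega_{i+1}]\big).$$
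Each summand depends on a single $\omega_i$. So dynamic programming with sliding-window minima takes $O(1/\varepsilon)$ time per index, and $O(\varepsilon^{-2})$ in total. Linear interpolation of the minimising sequence is a path, and by convexity its cost is at most $T$.

To bound the minimum, take an optimal path from $\tilde x$ to $\tilde y$ inside the band. Keep its two end values. For $0<i<k$, let $\omega_i$ be its average over $[\tau_i-\Delta/2,\tau_i+\Delta/2]$. Consecutive values differ by at most $\Delta$, and Jensen's inequality gives $T\le\operatorname{opt}(\tilde x,\tilde y)+6\mu\Delta$ for this sequence.

Now round every value down to $G$. The end values do not change, and all rounded values lie in an interval of length $11\mu$. If $\Delta>11\mu$, the constraints therefore still hold. If $\Delta\le11\mu$, they still hold because rounding is monotone and commutes with translation by $\Delta$. In both cases the rounded values are candidates. Rounding adds at most $\theta L$ to $T$, so
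$$\min T\le\operatorname{opt}(\tilde x,\tilde y)+7\varepsilon\mu L\le\operatorname{opt}(\tilde x,\tilde y)+350\varepsilon c.$$
Dividing $\varepsilon$ by a constant completes the proof. ∎

## 4. Moving crossing points

A *gate* is a side shared by two cells. We also regard the points $(0,0)$ and $(p,q)$ as one-point gates. The *entry* gates of a cell are its bottom and left gates, and its *exit* gates are its top and right gates. The one-point gates are the entry of the first cell and the exit of the last cell.

Put $N=n+m-1$. A *route* is a sequence of gates $e_0=\{(0,0)\},e_1,\dots,e_N=\{(p,q)\}$ in which $e_{k-1}$ and $e_k$ are an entry and an exit of a common cell. Every path from $(0,0)$ to $(p,q)$ follows some route, with crossing points $z_k\in e_k$ and $z_0\preceq\dots\preceq z_N$. Consecutive crossing points may coincide.

For $z\in e$, let $\Phi_e(z)$ be the cost of the part of $e$ from its lower-left endpoint to $z$.

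**Lemma 5.** Let $e,f$ be an entry and an exit gate of a cell. Let $x,x'\in e$ and $y,y'\in f$ satisfy $x\preceq y$ and $x'\preceq y'$. Put $c=\operatorname{opt}(x,y)$, $\delta_x=|x-x'|$ and $\delta_y=|y-y'|$.

(i) If $\sqrt c,\ \delta_x,\ \delta_y,\ h(x),\ h(y)$ are all at most $R$, then $\operatorname{opt}(x',y')\le37R^2$.

(ii) If $\varepsilon\le1/14$, $\rho\ge0$, and $\delta_z\le\varepsilon(\rho+h(z))$ for $z=x,y$, then
$$\operatorname{opt}(x',y')\le(1+56\varepsilon)c+2\varepsilon\rho^2+\big[\Phi_e(x)-\Phi_e(x')\big]+\big[\Phi_f(y')-\Phi_f(y)\big].$$

*Proof.* We first find $\ell_x,\ell_y\ge0$ such that
$$\operatorname{opt}(x',y')\le c+\big[\Phi_e(x)-\Phi_e(x')\big]+\big[\Phi_f(y')-\Phi_f(y)\big]+2\delta_x\ell_x+2\delta_y\ell_y \tag{3}$$
and
$$\ell_z(\ell_z+h(z))\le7(c+\delta_z\ell_z)\qquad(z=x,y). \tag{4}$$

Start with an optimal path $\gamma$ from $x$ to $y$. If $x'\preceq x$, prepend the segment from $x'$ to $x$ and set $\ell_x=0$. If $y\preceq y'$, append the segment from $y$ to $y'$ and set $\ell_y=0$. Each operation adds exactly the corresponding bracket in (3).

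Suppose next that $x\prec x'$. By symmetry assume that $e$ is horizontal. Let $r$ be the first point of the current path with abscissa $x'_1$. It exists because $x'\preceq y'$. Put $\ell_x=r_2-x_2$, and replace the part of the path before $r$ by the vertical segment from $x'$ to $r$.

By Lemma 3(b), the path $x\to x'\to r$ costs at most $2\delta_x\ell_x$ more than the removed part. So the cost increases by at most $\Phi_e(x)-\Phi_e(x')+2\delta_x\ell_x$.

Before this replacement, the current path was a piece of $\gamma$ followed by at most one axis-parallel segment ending at $y'$. If that segment is vertical, its abscissa is $y'_1\ge x'_1$, so none of it precedes $r$. Hence the removed part consists of a piece of $\gamma$ and possibly a horizontal segment.

That piece of $\gamma$ covers the ordinates $[x_2,r_2]$, and its abscissae stay within $\delta_x$ of $x_1$. Since $\int_\gamma h\,dt\le c$, the upward segment of length $\ell_x$ from $x$ costs at most $c+\delta_x\ell_x$. Lemma 3(c) gives (4) for $x$.

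Finally, suppose that $y'\prec y$. The current path now consists of at most one axis-parallel segment starting at $x'$, followed by a piece of $\gamma$ ending at $y$. So the same argument applies with the direction reversed. This proves (3) and (4).

For (i), inequality (4) gives
$$\delta_z\ell_z\le\tfrac1{14}\ell_z^2+\tfrac72\delta_z^2\le\tfrac12(c+\delta_z\ell_z)+\tfrac72\delta_z^2,$$
so $\delta_z\ell_z\le8R^2$. Each bracket in (3) is at most $2R^2$. The total is at most $37R^2$.

For (ii), the inequality $\rho\ell_z\le\rho^2/4+\ell_z^2$ and (4) give
$$\delta_z\ell_z\le\varepsilon\big(\rho^2/4+7c+7\delta_z\ell_z\big).$$
Hence $\delta_z\ell_z\le\varepsilon(\rho^2/2+14c)$. Substitute this into (3). ∎

**Lemma 6.** In $O(nm)$ time one can compute a number $U$ with $U\le\mathrm{OPT}\le10^5N^3U$.

*Proof.* Let $\sigma=p+q$. If $h(0,0)\ge2\sigma$, all values of $h$ lie between $\frac12h(0,0)$ and $\frac32h(0,0)$, and $U=\sigma h(0,0)/2$ works. Otherwise $h\le3\sigma$ everywhere. Lemma 3(a) then shows that every point of an optimal path has $h\le R:=\sqrt{6\,\mathrm{OPT}}$.

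Let $\vee$ denote the coordinatewise maximum. For an entry $e$ and an exit $f$ of a cell, put $b=\xi_e\vee\xi_f$, which lies on $f$. Define
$$W(e,f)=\max\big\{\operatorname{apx}_1(\xi_e,b),\ |b-\xi_f|^2,\ h(\xi_e)^2,\ h(b)^2\big\}.$$
Let $V$ be the minimum, over all routes, of $\max_kW(e_{k-1},e_k)$. Dynamic programming over the gates computes $V$ in $O(nm)$ time.

*Upper bound on $V$.* Let $x\in e$ and $y\in f$ be consecutive crossing points of an optimal path. By Lemma 3(d), $|x-\xi_e|\le R$ and $|y-\xi_f|\le R$. Since $y=x\vee y$, we get $|y-b|\le2R$. Thus $|b-\xi_f|$, $h(\xi_e)$ and $h(b)$ are at most $3R$. Lemma 5(i) gives $\operatorname{opt}(\xi_e,b)\le148R^2$. Hence $V\le296R^2=1776\,\mathrm{OPT}$.

*Upper bound on $\mathrm{OPT}$.* Take a route attaining $V$, with centres $\xi_0,\dots,\xi_N$. Put $b_k=\xi_{k-1}\vee\xi_k$ and $z_k=\xi_0\vee\dots\vee\xi_k$. Then $z_k\in e_k$, and the $z_k$ form a monotone chain. Moreover,
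$$|z_k-b_k|\le|z_{k-1}-\xi_{k-1}|\qquad\text{and}\qquad|b_k-\xi_k|\le\sqrt V.$$
By induction, $|z_k-\xi_k|$ and $|z_k-b_k|$ are at most $k\sqrt V$. Apply Lemma 5(i) with $(x,y)=(\xi_{k-1},b_k)$ and $(x',y')=(z_{k-1},z_k)$. It gives $\operatorname{opt}(z_{k-1},z_k)\le37N^2V$, and so $\mathrm{OPT}\le37N^3V$.

Take $U=V/1776$. ∎

If $U=0$, then $\mathrm{OPT}=0$, and Lemma 4 applied to the chain $(z_k)$ produces a path of cost zero. From now on assume $U>0$, and set
$$\rho=\sqrt{U/N},\qquad H=500N^2\rho.$$
Then $N\rho^2\le\mathrm{OPT}\le H^2/2$. By Lemma 3(a) and (d), every crossing point $z\in e$ of an optimal path satisfies
$$|z-\xi_e|\le\min\{h(z),\,p+q\}\le\sqrt{2\,\mathrm{OPT}}\le H. \tag{5}$$

## 5. Portals and monotone rounding

Assume $\varepsilon\le1/14$. We describe the construction for the horizontal gates in one column of cells, identifying a point on such a gate with its abscissa. The vertical gates in each row are treated symmetrically. Each one-point gate is its own single portal.

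The *window* of a gate $e$ is the set of its points within distance $H$ of $\xi_e$. Take the union of all windows in the column, and let $J_e$ be the connected component containing the window of $e$. Then $|J_e|\le2NH$, and two such intervals in a column are either equal or disjoint. Sorting finds all these intervals in $O(nm\log n)$ time overall.

A *stack* is a maximal sequence of consecutive gates in the column with the same interval $J_e$.

For each gate $e$, start with $J_e$ and repeatedly bisect every interval $I$ satisfying
$$|I|>\varepsilon\big(\rho+\operatorname{dist}(I,\xi_e)\big).$$
Call the final closed intervals the *leaves* of $e$, and let $S_e$ be the set of their endpoints. By Lemma 3(d),
$$|I|\le\varepsilon(\rho+h(z))\quad\text{whenever $I$ is a leaf of $e$ containing the point }z\in e. \tag{6}$$

A bisected interval of length $\lambda$ has $\lambda>\varepsilon\rho$ and lies within distance $\lambda/\varepsilon$ of $\xi_e$. So there are $O(1/\varepsilon)$ bisected intervals of each length. There are only $O(1/\varepsilon)$ intervals in total of length above $\varepsilon|J_e|$. Between $\varepsilon\rho$ and $\varepsilon|J_e|$ there are $O(\log n)$ possible lengths. Hence the bisection tree has size $O(K)$, where
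$$K=\varepsilon^{-1}\log n,$$
and it can be built in $O(K)$ time.

The set $\widehat S_e$ of *portals* on $e$ is the union of $S_e$ and the sets $S_f$ of the at most two neighbours $f$ of $e$ in its stack. It has size $O(K)$.

**Lemma 7.** Let $f_1,\dots,f_r$ be consecutive gates of a stack with interval $J$, and write $S_j=S_{f_j}$. Let $x_1\le\dots\le x_r$ lie in $J$, and let $I_j$ be a leaf of $f_j$ containing $x_j$. There are $x'_1\le\dots\le x'_r$ such that:

1. $x'_j\in I_j$ for every $j$;
2. $x'_1\in S_1$ and $x'_r\in S_r$;
3. if $x'_j\ne x'_{j+1}$, then both belong to $S_j\cup S_{j+1}$.

*Proof.* Assign depths to the dyadic points of $J$. The left endpoint has depth $-1$ and the right endpoint has depth $0$. The midpoint of a dyadic interval of length $2^{-i}|J|$ has depth $i+1$.

Between two points of equal depth there is a point of smaller depth. So every interval $B\subseteq J$ containing a dyadic point has a unique point of minimum depth, which we call $\operatorname{top}(B)$. We claim that
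$$B\cap S_j\ne\emptyset\quad\Longrightarrow\quad\operatorname{top}(B)\in S_j. \tag{7}$$
Otherwise $\operatorname{top}(B)$ lies in the interior of a leaf of $f_j$. Since $B$ meets $S_j$, it contains an endpoint of that leaf. That endpoint has smaller depth, a contradiction.

Write $I_j=[a_j,b_j]$ and define
$$L_j=\max_{i\le j}a_i,\qquad R_j=\min_{i\ge j}b_i,\qquad B_j=[L_j,R_j],\qquad x'_j=\operatorname{top}(B_j).$$
The sequences $(L_j)$ and $(R_j)$ are nondecreasing, and $x_j\in B_j\subseteq I_j$. This gives property 1. Since $L_1=a_1$ and $R_r=b_r$, implication (7) gives property 2.

Suppose $x'_j\ne x'_{j+1}$. These points cannot both lie in $B_j\cap B_{j+1}$, since each would then be its point of minimum depth. So at least one of the following holds.

- (A) $x'_j<L_{j+1}$. Then $L_{j+1}>L_j$, so $L_{j+1}=a_{j+1}$. By (7), $x'_{j+1}\in S_{j+1}$.
- (B) $x'_{j+1}>R_j$. Then $R_j<R_{j+1}$, so $R_j=b_j$. By (7), $x'_j\in S_j$.

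Either case implies $x'_j<x'_{j+1}$, which proves monotonicity. If both hold, property 3 follows at once.

If only (A) holds, then $x'_j<a_{j+1}\le x'_{j+1}\le R_j$. So $a_{j+1}\in B_j$, and (7) gives $x'_j\in S_{j+1}$.

If only (B) holds, then $L_{j+1}\le x'_j\le b_j<x'_{j+1}$. So $b_j\in B_{j+1}$, and (7) gives $x'_{j+1}\in S_j$. ∎

## 6. The approximation scheme

We build a directed acyclic graph with one node for each portal of each gate. There are two kinds of arcs.

**Cell arcs.** In each cell, join every entry portal $x$ to every exit portal $y\succeq x$ by an arc of weight $\operatorname{apx}_\varepsilon(x,y)$.

**Express arcs.** Let $f_1,f_2,\dots$ be the gates of a stack, with portal sets $\widehat S_1,\widehat S_2,\dots$. Suppose that $s\in\widehat S_i\cap\widehat S_j$ with $j\ge i+2$, and that $s\notin\widehat S_k$ for $i<k<j$. Join the portal $s$ on $f_i$ to the portal $s$ on $f_j$. This arc represents the straight segment between them. Each node has at most one incoming express arc.

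To define its weight, let $\beta_k$ be the distance between $f_{k-1}$ and $f_k$. Let $F_k(s)$ be the cost of the straight crossing between them at position $s$. The function $F_k$ is $\beta_k$-Lipschitz.

For each leaf $I=[a,b]$ of $f_k$, use Lemma 3(c) to compute $\widetilde F_k(a)\in[F_k(a),(1+\varepsilon)F_k(a)]$, and put
$$g_k(I)=\widetilde F_k(a)+\beta_k|I|.$$
For $s\in I$, inequality (6), Lemma 3(c) and $\beta_k\rho\le\rho^2/4+\beta_k^2$ give $\beta_k|I|\le\varepsilon(\rho^2/4+7F_k(s))$. Therefore
$$F_k(s)\le g_k(I)\le(1+\varepsilon)F_k(s)+3\beta_k|I|\le(1+22\varepsilon)F_k(s)+\varepsilon\rho^2. \tag{8}$$

For the express arc above, the definition of the portal sets implies $s\notin S_k$ for all $i\le k\le j$. So $s$ lies in the interior of a unique leaf $I_k(s)$ of $f_k$. The weight of the arc is
$$\sum_{k=i+1}^jg_k(I_k(s)).$$

**Lemma 8.** Given the numbers $g_k(I)$, all express arcs and their weights can be computed in $O(K)$ time per gate.

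*Proof.* Sweep through the stack. Maintain the binary tree of all dyadic intervals encountered so far, with a counter, initially zero, at each interval. At $f_k$ with $k\ge2$, add $g_k(I)$ to the counter of every leaf $I$ of $f_k$.

After this update, let $A_k(s)$ be the sum of the counters of all intervals containing $s$ in their interior. An express arc from $f_i$ to $f_j$ at position $s$ has weight $A_j(s)-A_i(s)$.

The endpoints of $J$ are portals on every gate of the stack, so they have no express arcs. For any other $s\in\widehat S_k$, the intervals containing $s$ in their interior are the interval with midpoint $s$ and its ancestors. They all lie in the union of the at most three bisection trees that define $\widehat S_k$. One top-down traversal of this union computes $A_k(s)$ for all $s\in\widehat S_k$ in $O(K)$ time.

At the interval with midpoint $s$, store the last index $i$ with $s\in\widehat S_i$, together with $A_i(s)$. Each express arc is then found and weighted in constant time. ∎

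**Lemma 9.** The shortest-path distance $D$ from $(0,0)$ to $(p,q)$ in this graph satisfies $\mathrm{OPT}\le D\le(1+200\varepsilon)\mathrm{OPT}$.

*Proof.* Every arc represents a path whose cost is at most the arc's weight. This gives the lower bound.

For the upper bound, take an optimal path with route $(e_k)$ and crossing points $(z_k)$. By (5), $z_k$ lies in the window of $e_k$, and hence in $J_{e_k}$, for $0<k<N$. Split $e_1,\dots,e_{N-1}$ into maximal runs of gates from the same stack. Apply Lemma 7 to each run to obtain points $z'_k\in e_k$. Put $z'_0=z_0$ and $z'_N=z_N$.

*The points $z'_k$ form a monotone chain.* Within a run, this is Lemma 7. Consider consecutive gates in different runs. If they are perpendicular, every point of the first precedes every point of the second. If they are parallel, their intervals $J$ are disjoint, so rounding within those intervals preserves the order.

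*The chain is cheap.* By (6) and property 1 of Lemma 7, $|z_k-z'_k|\le\varepsilon(\rho+h(z_k))$. Sum Lemma 5(ii) over the route. The terms involving $\Phi$ telescope to zero, and we obtain
$$\sum_{k=1}^N\operatorname{opt}(z'_{k-1},z'_k)\le(1+56\varepsilon)\mathrm{OPT}+2\varepsilon N\rho^2\le(1+58\varepsilon)\mathrm{OPT}.$$

*The chain is represented in the graph.* Suppose $z'_k$ is not a portal. By properties 2 and 3 of Lemma 7, it lies strictly inside a run and has the same position along its gate as both $z'_{k-1}$ and $z'_{k+1}$. Hence two successive portals of the chain either lie on consecutive gates and are joined by a cell arc, or are joined by an express arc.

In each cell crossed by such an express arc, the straight crossing is the only path between the two chain points. So its cost equals $\operatorname{opt}(z'_{k-1},z'_k)$. Lemma 4 and (8) now give
$$D\le(1+22\varepsilon)(1+58\varepsilon)\mathrm{OPT}+\varepsilon N\rho^2\le(1+200\varepsilon)\mathrm{OPT}.\qquad∎$$

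**Proof of Theorem 1(d).** Run the construction with $\varepsilon/200$ in place of $\varepsilon$. There are $O(nmK^2)$ cell arcs, and each takes $O(\varepsilon^{-2})$ time to weight. This dominates the rest of the construction. Compute the shortest-path distances by processing the cells row by row, and recover a path from predecessor pointers. The total time is $O(nmK^2\varepsilon^{-2})=O(nm\,\varepsilon^{-4}\log^2n)$. ∎

## 7. Planar and Euclidean norms

Suppose that, after preprocessing a cell, we can evaluate $\operatorname{opt}(x,y)$ within it exactly in time $T_0$. We then use exact values for the cell arcs and for $\widetilde F_k$. We show that a cell can be processed in $O(KT_0)$ time, without listing its arcs.

Fix an entry gate and an exit gate. By symmetry, let the entry be the bottom side; one-point gates are trivial. For every exit portal $y$ we need
$$\min_x\big(D(x)+\operatorname{opt}(x,y)\big),$$
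where $x$ ranges over the reachable entry portals and $D(x)$ is the distance already computed.

Order the entry portals from left to right. Order the exit portals from left to right on a top side, and from top to bottom on a right side. Let $x<x'$ and $y<y'$ in these orders, and suppose all four pairs are connected by paths. Any path from $x$ to $y'$ meets any path from $x'$ to $y$. Exchanging their tails gives the Monge inequality
$$\operatorname{opt}(x,y)+\operatorname{opt}(x',y')\le\operatorname{opt}(x,y')+\operatorname{opt}(x',y). \tag{9}$$

Unconnected pairs occur only for a top side, when $x>y$ as abscissae. Give such a pair the value $(x-y)\Omega$, where $\Omega$ is a symbolic, infinitely large number.

Inequality (9) remains true. If some pair is unconnected, then $x'>y$. The coefficients of $\Omega$ satisfy
$$(x-y)_++(x'-y')_+\le(x-y')_++(x'-y)_+$$
by convexity, and this inequality is strict unless $x\ge y'$. If $x\ge y'$, both pairs on the left of (9) are unconnected, so their finite parts are zero.

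Adding $D(x)$ preserves the Monge inequality. The SMAWK algorithm [9] finds all row minima of an $O(K)\times O(K)$ Monge matrix using $O(K)$ time and entry evaluations. Together with Lemma 8, this gives total time $O(nmKT_0)$, plus the preprocessing.

**Proof of Theorem 1(a).** Let the unit ball be a polygon with $k$ vertices. We use the following result of [2, §2], restated in [1, §2 and §4.3]. Each cell has a line of positive slope, computable in $O(k)$ time, that determines an optimal path for all $x\preceq y$ in the cell:

- If the line meets the bounding box of $x$ and $y$, the path goes parallel to an axis from $x$ to the line, follows the line, and goes parallel to an axis to $y$.
- Otherwise, the path consists of two axis-parallel segments through the corner of the box closest to the line.

So $\operatorname{opt}(x,y)$ is a sum of at most three integrals of the form $\int\|A+rg\|\,dr$, where $g$ is one of three vectors determined by the cell.

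The case $g=0$ is trivial. Otherwise fix a vector $g'$ independent of $g$. The antiderivative of $r\mapsto\|g'+rg\|$ has $O(k)$ quadratic pieces, which we tabulate in $O(k)$ time. Write $A=\lambda g'+r_0g$. If $\lambda=0$, the integral is elementary. If $\lambda\ne0$, then
$$\|A+rg\|=|\lambda|\,\Big\|g'+\frac{r+r_0}{\lambda}\,g\Big\|,$$
so two binary searches in the table evaluate the integral.

Thus $T_0=O(\log k)$, and the total time is $O(nm(k+K\log k))$. For fixed $k$ this proves (a). ∎

**Proof of Theorem 1(b).** Every fixed planar norm admits a polygonal norm $\|\cdot\|'$ with $k=O(\varepsilon^{-1/2})$ vertices and $\|z\|\le\|z\|'\le(1+\varepsilon)\|z\|$ for all $z$ [1, §4.3]. Passing to this norm multiplies the cost of each matching of the two curves by a factor in $[1,(1+\varepsilon)^2]$. Apply the preceding bound and divide $\varepsilon$ by a constant. ∎

**Proof of Theorem 1(c).** In a cell,
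$$h[\tau,w]=\Big\|a+\tau\,\frac{u-v}2+w\,\frac{u+v}2\Big\|_2.$$
Since $u-v$ and $u+v$ are orthogonal, one value $w^*$ minimises $h[\tau,\cdot]$ for every $\tau$; compare [4]. Clamping the constant $w^*$ to $[\mathrm{lo},\mathrm{hi}]$ therefore minimises the integrand pointwise. The resulting optimal path has at most three segments.

On each segment, the integrand is the square root of a quadratic polynomial. Its integral has a closed form using square roots and logarithms. After $O(d)$ preprocessing for the inner products, we have $T_0=O(1)$. ∎

## 8. The conditional lower bound

Let $X,Y$ be strings of length $M$ over three letters. A *warping path* goes from $(1,1)$ to $(M,M)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. The distance $\operatorname{DTW}(X,Y)$ is the minimum, over warping paths, of the number of visited pairs $(i,j)$ with $X_i\ne Y_j$.

We state the Gap Block Disjointness hypothesis of Abboud and Backurs [8] as in [6]. The input is two lists of $r$ Boolean matrices. A pair of matrices, one from each list, is *good* if some two corresponding rows have disjoint supports. The task is to distinguish the case of no good pair from the case where at least a $1-(\log r)^{-10}$ fraction of the pairs are good. The hypothesis says that for all $\alpha,\beta>0$ there is a $C$ such that no deterministic $O(r^{2-\beta})$-time algorithm solves this for $\lceil r^\alpha\rceil\times\lceil C\log r\rceil$ matrices.

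We use two known results.

- **Wang [6, Theorem 1.1].** Under this hypothesis, for fixed $\kappa\in(0,1/6)$ and $\delta'\in(0,1)$, no deterministic algorithm approximates $\operatorname{DTW}(X,Y)$ within $M^{\kappa\delta'}$ in $O(M^{2-\delta'})$ time.
- **Kuszmaul [7].** $\operatorname{DTW}(X,Y)$ can be computed deterministically in $O(M(1+\operatorname{DTW}(X,Y)))$ time.

Changing a fixed planar norm changes CDTW by at most a constant factor, so we may work in the maximum norm. Represent the letters by the points $(0,0)$, $(1,0)$ and $(0,1)$. Their pairwise distances are $1$.

Fix an integer $k\ge2$. Replace each position of a string by a *knot*: a closed zigzag of $2k$ segments of length $1/(2k)$ that starts at the letter's point and stays within distance $1/(2k)$ of it. Join consecutive knots of different letters by a straight *transition*. Each string becomes a curve with $O(kM)$ segments, whose coordinates are multiples of $1/(2k)$.

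**Lemma 10.** Let $Z=\operatorname{DTW}(X,Y)$, and let $c$ be the CDTW distance of the two curves. Then
$$(Z-2)/4\le c\le6Z+M/k.$$

*Proof.* For the upper bound, follow an optimal warping path. At a pair $(i,j)$, traverse knot $i$ of the first curve and then knot $j$ of the second, omitting any knot already traversed. Each of the $2M$ knots costs at most $1/(2k)$, plus $1$ if it is traversed at a mismatching pair. The total is at most $2Z+M/k$.

Between consecutive pairs, traverse the necessary transitions simultaneously. This costs at most $2$, and it costs zero if both pairs match. Each mismatching pair is adjacent to at most two steps, so the transitions cost at most $4Z$.

For the lower bound, partition each curve into $M$ consecutive *blocks*, each consisting of a knot and the adjacent halves of transitions. A point on a knot is at distance at least $1-\frac12-\frac1{2k}\ge\frac14$ from every block with a different letter.

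An optimal CDTW path visits a monotone chain of block pairs. Keep the pairs with equal letters. Call a position of $X$ or $Y$ *bad* if it occurs in no kept pair. While the knot of a bad position is traversed, $h\ge1/4$. So each bad position of $X$ contributes at least $1/4$ to $\int h\,ds$, and each bad position of $Y$ contributes at least $1/4$ to $\int h\,dt$. There are therefore at most $4c$ bad positions.

Add $(1,1)$ and $(M,M)$ to the kept chain. Join consecutive distinct pairs $(i,j)$ and $(i',j')$ by a warping path with $\max\{i'-i,j'-j\}-1$ intermediate pairs. This number is at most the number of positions skipped between the two pairs, and all skipped positions are bad. The resulting warping path has at most $4c+2$ mismatches. ∎

**Proof of Theorem 2.** Suppose that such a CDTW algorithm exists. Put $k=\lceil M^{\delta/4}\rceil$, with $M$ large. Run Kuszmaul's algorithm for $O(M^2/k)$ steps. It either computes $Z$ or shows that $Z>M/k\ge4$.

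In the second case, Lemma 10 gives $Z/8\le c\le7Z$. The curves have $n=O(M^{1+\delta/4})$ segments. The assumed algorithm therefore approximates $Z$ within a factor $O(n^{\delta/40})=O(M^{\delta/32})$, in time $O(n^{2-\delta})=O(M^{2-\delta/2})$.

Altogether, for large $M$, we obtain a deterministic $M^{\delta/28}$-approximation of DTW in $O(M^{2-\delta/4})$ time. This contradicts Wang's theorem with $\kappa=1/7$ and $\delta'=\delta/4$. ∎

Theorem 2 does not apply to randomised algorithms. Whether CDTW under planar polygonal norms can be computed exactly in polynomial time also remains open.
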